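\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\ms}{\mathscr}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{{\bf q}}
\newcommand{\bff}{{\bf f}}
\newcommand{\ttq}{\mathtt{q}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\odd}{\Phi^+_{\ov 1}}

\begin{document}

\title[Crystal base of $U_q(\gl(m|n))^-$ from the Serre relation]
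{Crystal base of the negative half of $U_q(\gl(m|n))$ from the Serre relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Jang, Kwon and Uruno that the
negative half of $U_q(\gl(m|n))$ has a crystal base whose crystal is the limit
of the crystals of Kac modules. For each simple root we construct a basis of
the lattice on which the crystal operators act as shifts. The main step rests
on one consequence of the Serre relation and its mirror image. The existence
proof uses neither Kac modules nor a tensor product theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal base of the negative half of a quantized enveloping algebra
is the common limit of the crystal bases of the integrable highest weight
modules \cite{Kas91}. For the quantum superalgebra $U_q(\gl(m|n))$, crystal
bases were first found for modules: by Benkart, Kang and Kashiwara for the
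polynomial representations \cite{BKK}, and by Kwon for the Kac modules $K(\la)$
\cite{K14}. Clark treated the negative half for $n=1$ by a version of the grand
loop argument \cite{C}.

The general case is due to Jang, Kwon and Uruno \cite[Theorem 6.1]{JKU}. They
work in the negative half $\U^-$ of the generalized quantum group of
\cite{KOS}, which differs from $U_q(\gl(m|n))^-$ by signs. They multiply the
ordered monomials in the odd root vectors by crystal bases of the even
subalgebras $\U^-_{m|0}$ and $\U^-_{0|n}$. They prove that the result is a
crystal base of $\U^-$, and that its crystal is a limit $\ms{B}(K(\infty))$ of
the crystals of Kac modules. Our aim is a simpler proof of this theorem, with
the same lattice, basis and operators (Theorem \ref{thm:main}).

The difficulty lies in the operators $\te_i,\tf_i$ with $i<m$. In \cite{JKU} it
is resolved by combining three results:
\begin{itemize}
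\item[(a)] the existence of the crystal base of $K(0)$, obtained in \cite{K14}
through a $q$-deformed wedge space,
\item[(b)] an isomorphism of modules over the algebra of $q$-bosons between
$K(0)\ot\U^-_{m|0}$ and a subalgebra of $\U^-$,
\item[(c)] the tensor product theorem for a finite-dimensional module and a
$q$-boson module, proved in \cite[Appendix A]{JKU} by $q$-binomial identities
and estimates of degrees (cf.~\cite[Remark 3.5.1]{Kas91},
\cite[Chapter 17]{Lu}).
\end{itemize}
The orthosymplectic case \cite{JKU25} builds on the same arguments. Recently
Han gave a shorter proof of the rank one form of (c), using explicit singular
vectors and their norms \cite[Proposition 4.1]{H}; this does not affect (a) and
(b).

We use none of (a)--(c). Fix $i<m$ and put $f=f_i$. The odd root vectors which
do not commute with $f$ occur in adjacent pairs $x$, $y=fx-qxf$, where $f$ and
$x$ satisfy the Serre relation. That relation gives the first of the identities
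\begin{equation}\label{eq:intro}
f^{(k)}x-q^kxf^{(k)}=(fx-qxf)f^{(k-1)},\qquad
xf^{(k)}-q^kf^{(k)}x=f^{(k-1)}(xf-qfx),
\end{equation}
and the second is the first read backwards. They show that the products of $x$
and $y$ with a string $u,fu,f^{(2)}u,\dots$ form two strings, after a change of
basis which is trivial at $q=0$. Starting from the even subalgebras and
inserting the odd root vectors from right to left, we obtain a basis of the
whole lattice which consists of strings. The axioms of a crystal base and the
combinatorial rule for $\te_i,\tf_i$ are both read off from this basis.

Let us indicate what is borrowed. The identities \eqref{eq:intro} are standard
rank two formulas, and the step just described amounts to the two-dimensional
case of (c). The point is that it can be done inside $\U^-$ in a few lines, and
that no other case is needed. Reduction to the two-dimensional module goes back
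to Kashiwara's proof of the ordinary tensor product theorem \cite{Kas91}.
Salisbury, Schultze and Tingley combine rank two calculations along a PBW order
to describe $B(\infty)$ for simple Lie algebras \cite{SST}. The remaining parts
of the proof (the case $i>m$ and the passage to the limit) are adapted from
\cite[Sections 3 and 5]{JKU}, and are proved here in full.

Apart from basic facts on quantum groups, the existence proof quotes only the
PBW theorem, Kashiwara's theorem for $U_q(\gl_r)^-$, and the product formula
for the dual bar involution. The description of the crystal of $K(\la)$ in
\cite{K14} enters only through $\ms{B}(K(\infty))$, which is defined in terms
of it. We do not revisit the further results of \cite{JKU} on parabolic Verma
modules and connected components.

Section \ref{sec:algebra} introduces $\U^-$ and its odd root vectors. Section
\ref{sec:even} treats the even subalgebras, and Section \ref{sec:limit}
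computes $\ms{B}(K(\infty))$. The main theorem is proved in Section
\ref{sec:main}.

\section{Quantum superalgebra}\label{sec:algebra}

\subsection{The algebra $\U^-$}
Fix $m,n\ge1$. Our notation is as follows:
\begin{itemize}
\item[$\bullet$] $\ell=m+n$, $I=\{1,\dots,\ell-1\}$,
\item[$\bullet$] $\Bbbk=\Q(q)$, and $A_0\subset\Bbbk$ is the ring of functions
regular at $q=0$,
\item[$\bullet$] $[k]=\frac{q^k-q^{-k}}{q-q^{-1}}$, $f^{(k)}=f^k/[k]!$,
\item[$\bullet$] $P=\bigoplus_{s=1}^\ell\Z\de_s$, $\alpha_i=\de_i-\de_{i+1}$,
and $\langle\mu,\alpha_i^\vee\rangle=\mu_i-\mu_{i+1}$ for
$\mu=\sum_s\mu_s\de_s$ and $i\neq m$,
\item[$\bullet$] $q_s=q$ for $s\le m$, $q_s=-q^{-1}$ for $s>m$, and
$\bq(\mu,\nu)=\prod_sq_s^{\mu_s\nu_s}$.
\end{itemize}

The negative half $\U^-$ of the generalized quantum group $\U$ is the
$\Bbbk$-algebra with generators $f_i$ $(i\in I)$ and relations
\begin{gather*}
f_m^2=0,\qquad f_if_j=f_jf_i\quad(|i-j|>1),\\
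f_i^2f_j-(q_i+q_i^{-1})f_if_jf_i+f_jf_i^2=0\quad(i\ne m,\ |i-j|=1),
\end{gather*}
together with the following one when $m,n\ge2$:
\begin{multline*}
f_mf_{m-1}f_mf_{m+1}-f_mf_{m+1}f_mf_{m-1}+f_{m+1}f_mf_{m-1}f_m\\
-f_{m-1}f_mf_{m+1}f_m+[2]f_mf_{m-1}f_{m+1}f_m=0.
\end{multline*}
It is graded by $|f_i|=-\alpha_i$. Let $\U^-_{m|0}$ and $\U^-_{0|n}$ be the
subalgebras generated by the $f_i$ with $i<m$ and with $i>m$, respectively.

For $i\in I$, there are linear operators $e_i'$ and $D_i$ on $\U^-$ such that
\[
e_i'(f_j)=\de_{ij},\qquad D_i(u)=f_iu-\bq(\alpha_i,|u|)\,uf_i,
\]
both of which obey the rule
\begin{equation}\label{eq:leibniz}
d(uv)=d(u)v+\bq(\alpha_i,|u|)\,u\,d(v)\qquad(d=e_i',\,D_i)
\end{equation}
for homogeneous $u$. Since $D_i$ is the adjoint action of $f_i$ in the Hopf
algebra $\U$, the $D_i$ satisfy the same relations as the $f_i$.

\subsection{Odd root vectors}
Let $\odd=\{\,\de_s-\de_t\,|\,1\le s\le m<t\le\ell\,\}$. We write $(s,t)$ for
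$\de_s-\de_t$, and put
\[
\bff_{(s,t)}=(D_{t-1}\cdots D_{m+1})(D_s\cdots D_{m-1})(f_m).
\]
Let $(s,t)\prec(s',t')$ if $t<t'$, or if $t=t'$ and $s>s'$. The smallest root
is $\alpha_m=(m,m+1)$. For $S=\{\beta_1\prec\dots\prec\beta_r\}\subset\odd$,
put $\bff_S=\bff_{\beta_1}\cdots\bff_{\beta_r}$.

\begin{prop}[PBW theorem; \cite{Ya94}, {\cite[Lemma 2.2]{K14}}]\label{prop:PBW}
We have $\U^-_{m|0}\cong U_q(\gl_m)^-$ and
$\U^-_{0|n}\cong U_{-q^{-1}}(\gl_n)^-$. If $u_+$ and $u_-$ run over bases of
these algebras and $S$ over the subsets of $\odd$, then the products
$\bff_Su_+u_-$ form a basis of $\U^-$.
\end{prop}

The references state this for $U_q(\gl(m|n))^-$. To pass to $\U^-$, replace the
product $uv$ by $c(|u|,|v|)uv$, where $c$ is the bicharacter with
$c(\alpha_i,\alpha_j)=-1$ if $j=i+1>m$, and $c(\alpha_i,\alpha_j)=1$ otherwise.
This turns the defining relations of $U_q(\gl(m|n))^-$ into those above, and
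changes the root vectors and their products only by signs.

\begin{lem}\label{lem:root}
Let $\beta\in\odd$.
\begin{itemize}
\item[(1)] For $j\ne m$, we have $D_j\bff_\beta=\bff_{\beta+\alpha_j}$ if
$\beta+\alpha_j\in\odd$, and $D_j\bff_\beta=0$ otherwise.
\item[(2)] $\bff_\beta^2=0$.
\item[(3)] $e_m'\bff_\beta=0$ for $\beta\ne\alpha_m$, and
$e_i'\bff_{(s,t)}=\de_{is}(1-q^2)\bff_{(i+1,t)}$ for $i<m$.
\end{itemize}
\end{lem}
\pf (1) The first case follows from the definition, as $D_i$ and $D_j$ commute
for $i<m<j$. Next, $f_m$ is killed by $D_j$ for $|j-m|>1$ and by $D_j^2$ for
$|j-m|=1$. These are the defining relations, over $\U^-_{m|0}\ot\U^-_{0|n}$, of
the tensor product of the dual natural module and the natural module
\cite[3.5.6, 6.2.3]{Lu}. So the module generated by $f_m$ under the $D_j$
$(j\ne m)$ has all its degrees in $-\odd$, which gives the second case.

(2) Let $x=\bff_\beta$, $y=D_jx=\bff_{\beta+\alpha_j}$, and
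$\zeta=\bq(\alpha_j,|x|)\in\{q,-q^{-1}\}$. Then $D_jy=0$ and
$\bq(\alpha_j,|y|)=\zeta^{-1}$, so $D_j^2(x^2)=(\zeta+\zeta^{-1})y^2$ by
\eqref{eq:leibniz}. Now use induction, starting from $f_m^2=0$.

(3) By \eqref{eq:leibniz}, $e_i'D_j=\bq(\alpha_i,\alpha_j)^{-1}D_je_i'$ for
$i\neq j$. As $D_j(1)=0$, the first formula follows. Let $i<m$. If $s>i$, then
$\bff_{(s,t)}$ does not involve $f_i$. If $s=i$, then
$e_i'(f_ix-qxf_i)=(1-q^2)x$ for $x=\bff_{(i+1,t)}$. If $s<i$, then
$e_i'\bff_{(s,t)}=e_i'D_s\cdots D_{i-1}\bff_{(i,t)}$ is a multiple of
$D_s\cdots D_{i-1}x$, and $D_{i-1}x=0$ by (1). \qed

\section{Crystal bases for the even subalgebras}\label{sec:even}

\subsection{Crystal bases and strings}
Let $V$ be a $P$-graded $\Bbbk$-space with linear operators $\te_i,\tf_i$.

\begin{df}\label{df:base}{\rm
A {\em crystal base} of $V$ is a pair $(L,B)$ such that, for all $i$,
\begin{itemize}
\item[(C1)] $L$ is a graded $A_0$-lattice of $V$,
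\item[(C2)] $B={\bf B}\cup-{\bf B}$ for a homogeneous $\Q$-basis ${\bf B}$ of
$L/qL$,
\item[(C3)] $\te_i$ and $\tf_i$ preserve $L$ and $B\cup\{0\}$,
\item[(C4)] for $b,b'\in B$, we have $\tf_ib=b'$ exactly when $\te_ib'=b$.
\end{itemize}
Its {\em crystal} is $B/\{\pm1\}$, which we also denote by $B$.}
\end{df}

In \cite{JKU}, (C4) is required only up to sign. In every crystal below,
$\varepsilon_i(b)=\max\{k\,|\,\te_i^kb\ne0\}$,
$\varphi_i(b)=\varepsilon_i(b)+\langle\wt(b),\alpha_i^\vee\rangle$ for
$i\ne m$, and $\varphi_m(b)=\max\{k\,|\,\tf_m^kb\ne0\}$. Hence a weight
preserving bijection which commutes with all $\te_i,\tf_i$ is an isomorphism.

An {\em $i$-string} is a finite or infinite sequence $v_0,v_1,\dots$ of
non-zero homogeneous vectors with $\tf_iv_k=v_{k+1}$ and $\te_iv_k=v_{k-1}$,
where terms outside the sequence are $0$. Let $L\subset V$ be an
$A_0$-submodule and $B\subset L/qL$. We say that $(L,B)$ is {\em spanned by
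$i$-strings} if $L$ has an $A_0$-basis which is a disjoint union of
$i$-strings, and $B$ consists of the residues of this basis and their
negatives. This clearly implies (C3) and (C4) for $i$.

\subsection{The case of $\U^-_{m|0}$}
Let $U^-=U_q(\gl_r)^-$. The operator $e_i'$ is locally nilpotent and satisfies
$e_i'f_i=q^{-2}f_ie_i'+1$. By \cite[Proposition 3.2.1]{Kas91}, these two
properties imply that each vector has a unique expansion
$u=\sum_{k\ge0}f_i^{(k)}u_k$ with $e_i'u_k=0$. Put
\begin{equation}\label{eq:op-low}
\te_iu=\sum_{k\ge1}f_i^{(k-1)}u_k,\qquad \tf_iu=\sum_{k\ge0}f_i^{(k+1)}u_k.
\end{equation}
The $i$-strings are then the sequences $(f_i^{(k)}u)_{k\ge0}$ with $u\ne0$
homogeneous and $e_i'u=0$.

Let $L(\infty)$ be the $A_0$-span of the vectors $\tf_{i_1}\cdots\tf_{i_k}1$,
and $B(\infty)$ the set of their residues. By \cite[Theorem 4]{Kas91},
$B(\infty)$ is a basis of $L(\infty)/qL(\infty)$, and (C1), (C3), (C4) hold.
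The following consequence is well known.

\begin{lem}\label{lem:even}
For each $i$, the pair $(L(\infty),\pm B(\infty))$ is spanned by $i$-strings.
\end{lem}
\pf For each $b\in B(\infty)$ with $\te_ib=0$, take a homogeneous lift $v$.
Then $u_b=v-\tf_i\te_iv$ is a lift of $b$ in ${\rm Ker}\,e_i'$. As
$\te_i\tf_i=1$, the residues $\tf_i^kb$ of the vectors $f_i^{(k)}u_b$ run
through $B(\infty)$ without repetition. Apply Nakayama's lemma in each weight.
\qed\smallskip

Taking $r=m$, we put
$(\ms{L}_{m|0}(\infty),\ms{B}_{m|0}(\infty))=(L(\infty),\pm B(\infty))$.

\subsection{The case of $\U^-_{0|n}$}
Now take $U^-=U_\ttq(\gl_n)^-$, with an indeterminate $\ttq$ and generators
$f_i$ $(m<i<\ell)$. Let $\psi:U^-\to\U^-_{0|n}$ be the $\Q$-algebra isomorphism
with $\psi(\ttq)=-q^{-1}$ and $\psi(f_i)=f_i$. Let $(\ ,\ )$ be the
non-degenerate symmetric form on $U^-$ with $(1,1)=1$ and
$(e_i'u,v)=(u,f_iv)$. Let $\ov{\,\cdot\,}$ be the ring involution which fixes
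each $f_i$ and inverts $\ttq$. The dual bar involution $\sigma$ is defined by
$(\sigma(u),v)=\ov{(u,\ov v)}$. It fixes each $f_i$, inverts $\ttq$, and
satisfies
\begin{equation}\label{eq:sigma}
\sigma(uv)=\ttq^{\,|u|\cdot|v|}\,\sigma(v)\sigma(u),
\end{equation}
where $\de_s\cdot\de_t=\de_{st}$ \cite[Proposition 3.2]{Kim}. The bijection
$\chi=\psi\circ\sigma$ is semilinear with respect to $\ttq\mapsto-q$. Following
\cite{JKU}, put
\[
\ms{L}_{0|n}(\infty)=\chi(L(\infty)),\qquad
\ms{B}_{0|n}(\infty)=\pm\chi(B(\infty)).
\]
For $i>m$ and homogeneous $u=\sum_{k\ge0}u_kf_i^{(k)}\in\U^-_{0|n}$ with
$e_i'u_k=0$, put
\begin{equation}\label{eq:op-up}
\te_iu=\sum_{k\ge1}q^{-l_k+2k-2}u_kf_i^{(k-1)},\qquad
\tf_iu=\sum_{k\ge0}q^{l_k-2k}u_kf_i^{(k+1)},
\end{equation}
where $l_k=\langle|u_k|,\alpha_i^\vee\rangle$.

\begin{lem}\label{lem:twist}
The operators \eqref{eq:op-up} are well defined, and
$(\ms{L}_{0|n}(\infty),\ms{B}_{0|n}(\infty))$ is spanned by $i$-strings for
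each $i>m$. The map $\chi$ identifies its crystal with $B(\infty)$.
\end{lem}
\pf The map $\psi$ commutes with $e_i'$ by \eqref{eq:leibniz}. So does
$\sigma$, because $(e_i'\sigma(u),v)=\ov{(u,f_i\ov v)}=(\sigma(e_i'u),v)$. Let
$v\in U^-$ be homogeneous with $e_i'v=0$, and let
$l=\langle|v|,\alpha_i^\vee\rangle$. By \eqref{eq:sigma},
\[
\chi(f_i^{(k)}v)=\pm v_k,\qquad\text{where } v_k=q^{kl-k(k-1)}\chi(v)f_i^{(k)}.
\]
Hence the expansion in \eqref{eq:op-up} exists and is unique. Moreover
\eqref{eq:op-up} gives $\tf_iv_k=v_{k+1}$ and $\te_iv_k=v_{k-1}$. Thus $\chi$
takes $i$-strings to $i$-strings up to the signs of their terms, and Lemma
\ref{lem:even} applies. \qed

\section{Limit of the crystals of Kac modules}\label{sec:limit}

\subsection{Crystal $\ms{C}$}\label{subsec:C}
For $i\ne m$, the tensor product of abstract crystals is defined by
\begin{equation}\label{eq:tensor}
\tf_i(b_1\ot b_2)=
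\begin{cases}
\tf_ib_1\ot b_2&\text{if }\varphi_i(b_1)>\varepsilon_i(b_2),\\
b_1\ot\tf_ib_2&\text{otherwise},
\end{cases}
\end{equation}
and by the same formula for $\te_i$ with $\ge$ in place of $>$. This
combinatorial operation is associative \cite{Kas95}.

Regard $\beta\in\odd$ as a letter of weight $-\beta$. For $i\ne m$, draw an
$i$-arrow $\beta\to\beta+\alpha_i$ whenever both ends lie in $\odd$. We read a
subset $S\subset\odd$ as the tensor product of its letters, arranged by $\prec$
if $i<m$, and lexicographically in $(s,t)$ if $i>m$. The operator $\tf_m$ adds
$\alpha_m$ to $S$ and $\te_m$ removes it, the result being $0$ if this is
impossible. Let
\[
\ms{C}=\{\,(S,b_+,b_-)\,|\,S\subset\odd,\ b_+\in\ms{B}_{m|0}(\infty),\
b_-\in\ms{B}_{0|n}(\infty)\,\},
\]
with $b_\pm$ taken modulo signs. The weight of a triple is the sum of the three
weights, and $\te_i,\tf_i$ act
\begin{equation}\label{eq:C}
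\text{on $S\ot b_+$ if $i<m$},\qquad\text{on $S$ if $i=m$},\qquad
\text{on $b_-$ if $i>m$}.
\end{equation}

\subsection{Crystal $\ms{B}(K(\la))$}
Let $P^+$ be the set of $\la\in P$ with $\langle\la,\alpha_i^\vee\rangle\ge0$
for all $i\ne m$. We write $\la\gg0$ if these numbers are all sufficiently
large, and $\mu\ge\la$ if $\mu-\la\in P^+$. Put
$\la_+=\sum_{s\le m}\la_s\de_s$ and $\la_-=\la-\la_+$.

Let $B(\xi)$ be the crystal of the irreducible $U_q(\gl_r)$-module with
dominant highest weight $\xi$. By \cite[Theorem 5]{Kas91} and
\cite[Proposition 8.2]{Kas95}, we may identify
\begin{equation}\label{eq:Bxi}
B(\xi)=\{\,b\in B(\infty)\,|\,\varepsilon_i^*(b)\le
\langle\xi,\alpha_i^\vee\rangle\text{ for all }i\,\}
\end{equation}
for certain functions $\varepsilon_i^*:B(\infty)\to\Z_{\ge0}$. Here the highest
weight element is $1$, weights are shifted by $\xi$, and the operators are
those of $B(\infty)$, with values outside $B(\xi)$ replaced by $0$.

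For $\la\in P^+$, let $K(\la)$ be the Kac module, induced from the irreducible
module of highest weight $\la$ over the even part of $\U$. By
\cite[Theorem 4.7, Proposition 5.1]{K14}, its crystal $\ms{B}(K(\la))$ is the
set of triples $(S,b_+,b_-)$ with $b_\pm\in B(\la_\pm)$. The operators act as
in \eqref{eq:C}, except that for $i>m$ they act on $b_-\ot S$. (For $i>m$,
\cite{K14,JKU} write all tensor factors in the opposite order and reflect the
rule \eqref{eq:tensor}.)

For $c\in\ms{C}$, let $c^\la$ be the same triple viewed in $\ms{B}(K(\la))$ if
it belongs to this set, and let $c^\la=0$ otherwise. Put $0^\la=0$. For fixed
$c$ and $\tx_i\in\{\te_i,\tf_i\}$, we have
\begin{equation}\label{eq:stable}
c^\la\ne0,\qquad \tx_i(c^\la)=(\tx_ic)^\la\qquad(\la\gg0).
\end{equation}
Indeed, for $i\le m$ the two rules agree whenever $c^\la\neq0$. For $i>m$, the
value of $\varphi_i(b_-)$ in $B(\la_-)$ exceeds $\varepsilon_i(S)$ when
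$\la\gg0$, so that $\tx_i$ acts on the factor $b_-$.

\subsection{Crystal $\ms{B}(K(\infty))$}
We recall the definition in \cite[Section 5.3]{JKU}. Call
$h\in\ms{B}(K(\la))$ {\em highest} if $\te_jh=0$ for all $j>m$. By
\eqref{eq:tensor}, this means that $h=c_0^\la$, where $c_0=(S_0,b_+,1)$ and
$\varepsilon_j(S_0)\le\langle\la,\alpha_j^\vee\rangle$ for all $j>m$. Below,
$Y$ denotes a product of operators $\tf_j$ with $j>m$.

As a $\gl_n$-crystal, $\ms{B}(K(\la))$ is a disjoint union of crystals
$B(\xi)$. So each element has the form $Yc_0^\la$ for a unique highest
$c_0^\la$. For $\mu\ge\la$, define
\[
\Theta_{\la,\mu}:\ms{B}(K(\la))\longrightarrow\ms{B}(K(\mu)),\qquad
Yc_0^\la\longmapsto Yc_0^\mu.
\]
As $c_0^\mu$ is again highest, this map is on each component the inclusion
$B(\xi)\subset B(\xi+\mu_--\la_-)$ given by \eqref{eq:Bxi}. The maps are
therefore well defined and form a directed system of sets. Its limit is
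$\ms{B}(K(\infty))$. The class $[b]$ of $b\in\ms{B}(K(\la))$ has weight
$\wt(b)-\la$.

For $i\ne m$, call $b\in\ms{B}(K(\la))$ {\em admissible} for $\tx_i$ if
$\tx_ib\neq0$. Call it admissible for $\tf_m$ if
$\tf_m\Theta_{\la,\mu}(b)\ne0$ for all $\mu\ge\la$. Each of these operators
sends a class to $[\tx_ib]$ if it has an admissible representative $b$, and to
$0$ otherwise. Finally, $\te_m$ reverses the arrows of $\tf_m$.

\begin{prop}\label{prop:limit}
These operators are well defined, and $\iota(c)=[c^\la]$ $(\la\gg0)$ gives an
isomorphism of crystals $\iota:\ms{C}\to\ms{B}(K(\infty))$.
\end{prop}
\pf {\em Step 1.} Write $c\in\ms{C}$ as $Yc_0$ with $c_0=(S,b_+,1)$. By
\eqref{eq:stable}, $c_0^\la$ is highest and $c^\la=Yc_0^\la$ for $\la\gg0$.
Hence $\Theta_{\la,\mu}(c^\la)=c^\mu$ for $\mu\ge\la\gg0$, and $\iota$ is well
defined, injective and weight preserving. Now let $\la$ be arbitrary, with
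$c_0^\la$ highest and $Yc_0^\la\ne0$. Then
$\Theta_{\la,\mu}(Yc_0^\la)=(Yc_0)^\mu$ for $\mu\gg0$, that is,
\begin{equation}\label{eq:class}
[Yc_0^\la]=\iota(Yc_0).
\end{equation}
So $\iota$ is bijective. Let $\tx_i\ne\te_m$. If $\tx_ic\ne0$ and $\la\gg0$,
then by \eqref{eq:stable} the representative $c^\la$ of $\iota(c)$ is
admissible, and it gives the value $\iota(\tx_ic)$.

{\em Step 2.} It remains to see that the definition is consistent: if $b$ is
any admissible representative of $\iota(c)$, then $\tx_ic\ne0$ and
$[\tx_ib]=\iota(\tx_ic)$. The case of $\te_i$ follows from that of $\tf_i$,
applied to $\te_ib$. We have $\tf_ic\ne0$: this is automatic for $i\ne m$, and
follows from \eqref{eq:stable} for $i=m$.

Write $b=Yh$ with $h=c_0^\la$ highest, so that $c=Yc_0$. If $i>m$, apply
\eqref{eq:class} to $\tf_iY$. If $i\le m$, then $\tf_ih=(\tf_ic_0)^\la$, and
$\tf_i$ commutes with $Y$ on $\ms{C}$. By \eqref{eq:class} it suffices to show
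that
\begin{equation}\label{eq:commute}
\tf_iYh=Y\tf_ih\quad\text{and}\quad\tf_ih\text{ is highest}.
\end{equation}
For $i<m$ this holds because the quantum groups of $\gl_m$ and $\gl_n$ commute
on $K(\la)$, and hence so do their crystal operators.

Let $i=m$. The letter $\alpha_m$ does not occur in $h$, as $\tf_mc\ne0$, and no
$\tf_j$ with $j>m$ creates it. Adding it has no effect on $\te_j,\tf_j$ for
$j>m+1$. For $j=m+1$, write a tensor $b_-\ot S$ with $\alpha_m\notin S$ as
$g\ot r$, where $r$ collects the letters $(m,t)$. Adding $\alpha_m$ gives
$g\ot r'$, and $\varphi_j(r)=\varepsilon_j(r')=0$. If $\tf_j(g\ot r)\ne0$, then
$\varphi_j(g)>0$, and $\tf_j$ acts on $g$ in both tensors. If
$\te_j(g\ot r)=0$, then $\varepsilon_j(g)=0$, and so $\te_j(g\ot r')=0$. This
proves \eqref{eq:commute}. \qed

\section{Crystal base of $\U^-$}\label{sec:main}

\subsection{A rank two lemma}

\begin{lem}\label{lem:key}
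Let $i<m<t$, and put
\[
f=f_i,\qquad x=\bff_{(i+1,t)},\qquad y=\bff_{(i,t)}=fx-qxf,\qquad z=xf-qfx.
\]
Then $e_i'x=e_i'z=0$, and for $k\ge1$,
\begin{equation}\label{eq:key}
f^{(k)}x=yf^{(k-1)}+q^kxf^{(k)},\qquad
xf^{(k)}=f^{(k-1)}z+q^kf^{(k)}x.
\end{equation}
\end{lem}
\pf By Lemma \ref{lem:root}, we have $e_i'x=0$, hence $e_i'z=qx-qx=0$, and
\begin{equation}\label{eq:serre}
0=D_iy=fy-q^{-1}yf=f^2x-[2]fxf+xf^2.
\end{equation}
The first identity holds for $k=1$. Multiplying it by $f$ on the left gives
\[
[k+1]f^{(k+1)}x=(q^{-1}[k]+q^k)\,yf^{(k)}+q^{k+1}[k+1]\,xf^{(k+1)},
\]
and $q^{-1}[k]+q^k=[k+1]$, so it holds for all $k$. We have used only the
relation \eqref{eq:serre} between $f$ and $x$. Reversing all words in $f$ and
$x$ preserves this relation and exchanges $y$ and $z$, which gives the second
identity. \qed

\subsection{The main theorem}
The crystal operators of \cite{JKU} on $\U^-$ are the following linear maps.
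\begin{itemize}
\item[(1)] For $i<m$, they are given by \eqref{eq:op-low}. The expansion exists
and is unique for the same reason as before.
\item[(2)] For $i=m$, $\te_mu=e_m'u$ and $\tf_mu=f_mu$.
\item[(3)] For $i>m$, they act by \eqref{eq:op-up} on the last factor of
$\bff_Su_+u_-$, where $u_+\in\U^-_{m|0}$ and $u_-\in\U^-_{0|n}$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $m,n\ge1$, and put
\begin{align*}
\ms{L}(\infty)&=\bigoplus_{S\subset\odd}
\bff_S\cdot\ms{L}_{m|0}(\infty)\cdot\ms{L}_{0|n}(\infty),\\
\ms{B}(\infty)&=\bigsqcup_{S\subset\odd}
\bff_S\cdot\ms{B}_{m|0}(\infty)\cdot\ms{B}_{0|n}(\infty)
\ \subset\ \ms{L}(\infty)/q\ms{L}(\infty).
\end{align*}
This pair is a crystal base of $\U^-$, and its crystal is isomorphic to
$\ms{B}(K(\infty))$.
\end{thm}
\pf Proposition \ref{prop:PBW} gives (C1) and (C2). It also shows that
$\pm\bff_Sb_+b_-\mapsto(S,b_+,b_-)$ is a weight preserving bijection
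$\ms{B}(\infty)/\{\pm1\}\to\ms{C}$. We show for each $i$ that the pair is
spanned by $i$-strings, and that $\te_i,\tf_i$ act modulo $q$ by \eqref{eq:C}.
The pair is then a crystal base with crystal $\ms{C}$, and Proposition
\ref{prop:limit} gives the last assertion.

Let $u_+$ and $u_-$ run over homogeneous bases of $\ms{L}_{m|0}(\infty)$ and
$\ms{L}_{0|n}(\infty)$ with residues in $\ms{B}_{m|0}(\infty)$ and
$\ms{B}_{0|n}(\infty)$.
\smallskip

{\em Case 1}: $i>m$. By Lemma \ref{lem:twist}, we may choose the $u_-$ to form
$i$-strings. Then so do the vectors $\bff_Su_+u_-$, and the operators act on
$b_-$.
\smallskip

{\em Case 2}: $i=m$. Let $u=\bff_Su_+u_-$ with $\alpha_m\notin S$. Then
$e_m'u=0$ by Lemma \ref{lem:root}(3), so $(u,f_mu)$ is an $m$-string. As
$\alpha_m$ is the smallest root, $f_mu=\bff_{S\cup\{\alpha_m\}}u_+u_-$. These
strings form the required basis.
\smallskip

{\em Case 3}: $i<m$. Cut the ordered set $(\odd,\prec)$ into consecutive
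blocks, namely the pairs $\{(i+1,t)\prec(i,t)\}$ and the remaining single
roots. Let $R$ be a final segment consisting of whole blocks, and let
$(L_R,B_R)$ be the part of $(\ms{L}(\infty),\ms{B}(\infty))$ with $S\subset R$.
We prove both claims for $(L_R,B_R)$ by induction on the number of blocks.

For $R=\emptyset$, choose the $u_+$ to form $i$-strings by Lemma
\ref{lem:even}. Since $e_i'u_-=0$, the products $u_+u_-$ also form $i$-strings,
and the operators act on $b_+$.

Suppose that the claims hold for $R$, and put $L=L_R$. Adjoin the preceding
block. If it is a single root $\beta$, or a pair with root vectors $x,y$ as in
Lemma \ref{lem:key}, then $L$ is replaced, respectively, by
\[
L\oplus\bff_\beta L\qquad\text{or}\qquad L\oplus xyL\oplus(xL\oplus yL).
\]
Each of these left multiplications is injective on $L$ by Proposition
\ref{prop:PBW}.

First let $w=\bff_\beta$ or $w=xy$. Then $\bq(\alpha_i,|w|)=1$, and
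$D_iw=e_i'w=0$ by Lemma \ref{lem:root}; for $w=xy$ note that $D_iw=y^2$ and
$e_i'w=q(1-q^2)x^2$. So left multiplication by $w$ commutes with $f_i$ and
$e_i'$, and carries the strings of $L$ to strings which form a basis of $wL$.
This agrees with \eqref{eq:tensor}, since the factor $\beta$, or
$(i+1,t)\ot(i,t)$, has $\varepsilon_i=\varphi_i=0$.

Next consider $xL\oplus yL$. Let $u_k=f^{(k)}u$ $(k\ge0)$ be one of the strings
in the basis of $L$. By Lemma \ref{lem:key}, $e_i'$ kills $xu$ and $zu$, and
for $k\ge1$,
\[
\begin{pmatrix} f^{(k)}xu\\ f^{(k-1)}zu\end{pmatrix}
=\begin{pmatrix}1&q^k\\-q^k&1-q^{2k}\end{pmatrix}
\begin{pmatrix} yu_{k-1}\\ xu_k\end{pmatrix}.
\]
The matrix has determinant $1$ and is the identity at $q=0$. Hence the two
strings which start at $xu=xu_0$ and at $zu$ form a basis of
$\bigoplus_{k\ge0}(A_0xu_k\oplus A_0yu_k)$, and modulo $q$ they are
\[
xu_0\to yu_0\to yu_1\to yu_2\to\cdots,\qquad
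xu_1\to xu_2\to xu_3\to\cdots.
\]
The residue of $u_k$ has $\varepsilon_i=k$. So these are exactly the arrows
which \eqref{eq:tensor} gives on $\{(i+1,t)\to(i,t)\}\ot B_R$. By the
associativity of \eqref{eq:tensor}, the operators again act on $S\ot b_+$. This
completes the induction and the proof. \qed

\begin{ex}{\rm
Let $m=2$ and $n=1$, so that $x=f_2$, $y=f_1f_2-qf_2f_1$ and
$z=f_2f_1-qf_1f_2$. The lattice $\ms{L}(\infty)$ has the basis $wf_1^{(k)}$
with $w\in\{1,x,y,xy\}$ and $k\ge0$. The proof replaces it by the four
$1$-strings $f_1^{(k)}w$ with $w\in\{1,x,z,xy\}$. For instance,
$xf_1=z+qf_1x$ gives
\[
\te_1(xf_1)=qx\equiv0,\qquad
\tf_1(xf_1)=f_1z+qf_1^{(2)}x\equiv xf_1^{(2)}\pmod{q\ms{L}(\infty)}.
\]}
\end{ex}

\end{document}
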